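\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Imaginary chaos and the threshold for recovering the free field]{Imaginary multiplicative chaos and noisy phases: the exact threshold for recovering the free field}
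\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be the Gaussian free field on $\Z^2$, and suppose that each phase $e^{i\beta\phi_x}$ is seen through a weak noisy channel. We show that the problem of recovering $\phi$ has a phase transition, and that for weak signals it takes place exactly at $\beta=\sqrt2$, the point where imaginary multiplicative chaos ceases to exist.

For $\beta<\sqrt2$, a signal of any strength $p>0$ determines all height differences with bounded error, and the mean square error is asymptotic to $\frac{2}{2-\beta^2}\log\frac1p$ as $p\to0$. For $\beta>\sqrt2$ and small $p$, the observations remove only a fraction $O(p)$ of the logarithmically divergent variance. This locates the Kosterlitz--Thouless type transition of the weakly coupled sine-Gordon model on its Nishimori line.

The second result is proved by a renormalization argument that uses a data processing inequality in place of a cluster expansion.
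\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The introduction has three parts. In Section \ref{sec:background} we describe the recovery problem informally and recall what is known about it. Section \ref{sec:results} contains our results together with the ideas behind their proofs, and Section \ref{sec:outline} explains how the article is arranged.

\subsection{Background on imaginary chaos and on recovering a field from its phase}\label{sec:background}

Given a planar Gaussian field $\Gamma$ with covariance $-\log\|s-s'\|+O(1)$, one can define $e^{i\beta\Gamma}$ as a random generalized function when $0<\beta<\sqrt2$. This is imaginary multiplicative chaos. Its basic theory was developed by Junnila, Saksman and Webb \cite{JSW}, who also identified its real part, for the free field and $\beta=1/\sqrt2$, with the scaling limit of the XOR-Ising spin field up to a deterministic factor. At $\beta=\sqrt2$ the object degenerates and only white noise can be extracted from it \cite{LRV,JSW}.

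One of the questions raised in \cite{JSW} is what such an exponential tells about the field it is built from. In the continuum, and in the absence of noise, Aru and Junnila \cite{AJ} proved that the chaos determines $\nabla\Gamma$. On the lattice, the phases $e^{i\beta\phi_x}$ determine each height $\phi_x$ only modulo $2\pi/\beta$, and the question becomes one of statistical mechanics. Garban and Sep\'ulveda \cite{GS} showed that the free field can be recovered with bounded error when $\beta$ is small, and that it cannot be recovered when $\beta$ is large. They thus found a transition of Kosterlitz--Thouless type. Their two ranges of $\beta$ are far apart, and their arguments do not give a critical value.

For the usual Kosterlitz--Thouless transition, the critical value is universal in the limit of small activity. In our normalization it is $\beta^2=4$, which is the value $8\pi$ of the physics literature. The existence of the massless phase is due to Fr\"ohlich and Spencer \cite{FS}, and Marchetti and Klein \cite{MK} showed that at small activity it extends all the way to this value. In the recovery problem the role of the activity is played by the strength of the signal, and it is natural to ask for the corresponding universal value.

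A simple computation suggests an answer. Suppose that we see $Y_x=\sqrt p\,e^{i\beta\phi_x}+\xi_x$, where the $\xi_x$ are independent standard complex Gaussians. In the sum of $Y_x$ over a box of side $\ell$, the part that follows the average height of the box has size $\sqrt p\,\ell^{2-\beta^2/2}$, while the noise has size $\ell$. The signal-to-noise ratio is
\begin{equation}\label{eq:snr}
p\,\ell^{2-\beta^2},
\end{equation}
and it grows precisely when imaginary chaos exists. This computation concerns a single linear estimator. It does not exclude better ones, and nonlinear estimators do in fact extract information about the gradient of the field at every value of $\beta$.

In the same example, the conditional law of $\phi$ in a finite set $D$, given $Y$ and the field outside $D$, is proportional to
\[
\exp\Big(2\sqrt p\sum_{x\in D}|Y_x|\cos(\beta\phi_x-\arg Y_x)\Big)\,\P_{\mathrm{GFF}}(d\phi).
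\]
This is a sine-Gordon model with random amplitudes and phases, whose disorder is generated by a hidden sample of the field. Such models are said to lie on the Nishimori line. The scaling \eqref{eq:snr} is familiar from the work of Cardy and Ostlund \cite{CO} on independent random phases. Transitions of this kind in inference problems have been studied by non-rigorous replica methods, see for instance \cite{BAG,NJ}.

Our aim is to prove that \eqref{eq:snr} gives the true threshold, for all estimators and for a general class of observations.

\subsection{Main results on the recovery threshold}\label{sec:results}

Let $\phi$ be the Gaussian free field on $\Z^2$, normalized so that
\[
\Var(\phi_x-\phi_0)=2\log\|x\|+O(1).
\]
We take $\phi_0$ to be uniform on $[0,2\pi/\beta)$ and independent of the increments; see Section \ref{sec:gff}. For two probability measures we write $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$.

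\begin{definition}\label{def:channel}
Fix $\kappa\geq1$ and let $0<p\le1$. A family of probability measures $(W_s)_{|s|=1}$, depending measurably on $s\in\C$, is a \emph{channel of strength $p$} if the following hold.
\begin{enumerate}[label={\rm(W\arabic*)}]
\item We have $H^2(W_s,W_{s'})\le\kappa p$ for all $s,s'$.
\item There is a complex-valued function $T$ with $\int T\,dW_s=s$ and $\int|T|^2dW_s\le\kappa/p$ for all $s$.\hfill$\blacksquare$
\end{enumerate}
\end{definition}

\begin{example}\label{ex:channels}
The \emph{Gaussian channel} outputs $\sqrt p\,s+\xi$, where $\xi$ is a standard complex Gaussian. The \emph{erasure channel} outputs $s$ with probability $p$ and $0$ otherwise. Both have strength $p$ with $\kappa=2$, as one sees by taking $T(y)=y/\sqrt p$ and $T(y)=y/p$ respectively. The erasure channel with $p=1$ is the setting of \cite{GS}.\hfill$\blacksquare$
\end{example}

Given $\phi$, let the observations $Y=(Y_x)_{x\in\Z^2}$ be independent, with $Y_x$ distributed according to $W_{s}$ for $s=e^{i\beta\phi_x}$. The smallest mean square error with which a height difference can be estimated is
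\[
\Err(x)=\E\Var(\phi_x-\phi_0\mid Y).
\]
Throughout the article, constants may depend on $\beta$ and $\kappa$, but not on $p$ or otherwise on the channel.

Our main result says that beyond the range of imaginary chaos, weak observations are almost useless, although their number is proportional to the volume.

\begin{theorem}\label{th:rough}
Let $\beta>\sqrt2$. There are $p_*>0$ and $C<\infty$ such that for every channel of strength $p\le p_*$ and every $x\neq0$,
\[
(2-Cp)\log\|x\|-C\;\le\;\Err(x)\;\le\;2\log\|x\|+C .
\]
\end{theorem}

The second result says that within this range, any signal at all is enough. It also identifies the size of the error.

\begin{theorem}\label{th:recovery}
Let $0<\beta<\sqrt2$. For every channel of strength $p\in(0,1]$ we have $\sup_x\Err(x)<\infty$. Moreover, as $p\to0$, both $\sup_x\Err(x)$ and $\liminf_{\|x\|\to\infty}\Err(x)$ are equal to
\[
\frac{2}{2-\beta^2}\log\frac1p+O\Big(\sqrt{\log\tfrac1p}\,\Big).
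\]
\end{theorem}

In other words, the field can be recovered down to the length scale $p^{-1/(2-\beta^2)}$, at which \eqref{eq:snr} is of order one, and essentially no further.

For the two channels of Example \ref{ex:channels}, the error is non-increasing in $p$, because a weaker observation can be simulated from a stronger one. Let $p_c(\beta)$ be the supremum of those $p\in(0,1]$ for which $\Err$ is unbounded, with $\sup\emptyset=0$.

\begin{corollary}\label{co:pc}
For the Gaussian and erasure channels, $p_c(\beta)=0$ if $\beta<\sqrt2$ and $p_c(\beta)>0$ if $\beta>\sqrt2$. For $2<\beta^2\le3$ we have $p_c(\beta)\ge\exp(-C/(\beta^2-2))$ with an absolute constant $C$.
\end{corollary}

The threshold $\beta^2=2$ corresponds to $4\pi$ in the physics normalization, half of the Kosterlitz--Thouless value. We do not decide whether the error is bounded at the threshold itself, and prove only the following lower bound there.

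\begin{proposition}\label{pr:critical}
Let $\beta=\sqrt2$. There is $c>0$ such that $\liminf_{\|x\|\to\infty}\Err(x)\ge c\log^2\frac1p$ for every channel of sufficiently small strength $p$.
\end{proposition}

We also stress that our method relies on the Bayesian structure of the problem. It says nothing about the model of \cite{CO}, in which the phases are independent of the field.

Let us describe the proof of Theorem \ref{th:rough}. An observation whose law depends on its input only to order $\varepsilon$ is less useful than being told the input with probability $O(\varepsilon^2)$. This comparison with an erasure channel is the basis of the information percolation method of Polyanskiy and Wu \cite{PW} and of Abbe and Boix-Adser\`a \cite{AB}, which has its roots in \cite{EKPS}. A single application only reduces our problem to observing the phases on a sparse random set. The new step is to apply the comparison again at every scale, with the small-scale fluctuations of the free field acting as the noise.

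Consider an observed phase that is isolated in a box $M$ times larger than its own scale. It is a noisy version of the phase of the harmonic extension from the boundary of that box, with $\varepsilon\approx M^{-\beta^2/2}$. We may therefore discard it with probability $1-O(M^{-\beta^2})$, provided that we reveal the whole box in the remaining case. Thus the density of observed phases is multiplied by $O(M^{2-\beta^2})$ at each step. The exponent $\beta^2$, in place of the $\beta^2/2$ of the ordinary sine-Gordon model, accounts for the halving of the threshold.

Information about gradients does not decay in this way, and we never discard it. It is Gaussian information, and its only effect is to short-circuit a sparse family of boxes in the electrical network of the free field. The grouping of nearby observations scale by scale is in the spirit of \cite{FS}, but no expansion is needed.

For the upper bound in Theorem \ref{th:recovery}, we use the theorem of Aru and Junnila to estimate the field in a single large box. We then join the boxes by a Peierls argument for two conditionally independent samples, as was done in \cite{GS} at the level of single edges.

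\subsection{Outline of the article}\label{sec:outline}

Section \ref{sec:prelim} collects what we need about the free field, imaginary chaos and weak channels. Section \ref{sec:lower} contains the renormalization argument and proves all the lower bounds on the error. The upper bound of Theorem \ref{th:recovery} is proved in Section \ref{sec:upper}. Appendix \ref{app:chaos} verifies the convergence of lattice phases to imaginary chaos that is used there.

\section{Preliminaries: free fields, imaginary chaos and weak channels}\label{sec:prelim}

In this section we fix our notation, state the two results on imaginary chaos that we quote, and prove the data processing inequality on which Section \ref{sec:lower} rests.

\subsection{The lattice free field}\label{sec:gff}

We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the maximum norm on $\R^2$. Distances refer to the maximum norm unless stated otherwise. We put $Q(z,r)=\{y\in\Z^2:|y-z|\le r\}$, and denote by $\partial D$ the set of sites outside $D$ that have a neighbour in $D$. The Dirichlet energy is
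\[
\cE(u)=\sum_{\{y,y'\}}(u(y)-u(y'))^2,
\]
where the sum runs over nearest neighbour edges. We write $\cE_D$ for the sum over the edges with both ends in $D$.

The free field in a finite set $D$, with given values outside $D$, has density proportional to $\exp(-\frac1{4\pi}\cE(\phi))$. Its covariance is $2\pi$ times the Green function of the combinatorial Laplacian. If $E$ is a set of edges, then the conditional law of $\phi_z$ given $\nabla\phi|_E$ is Gaussian, with the deterministic variance
\begin{equation}\label{eq:dirichlet}
\sup\Big\{\frac{2\pi\,u(z)^2}{\cE(u)}:\ u\not\equiv0,\ \ u=0\text{ outside }D,\ \ \nabla u=0\text{ on }E\Big\}.
\end{equation}

The increments of the free field on $\Z^2$ form the centred Gaussian family with
\begin{equation}\label{eq:potential}
\Var\Big(\sum_yc_y\phi_y\Big)=-\sum_{y,y'}c_yc_{y'}\,\mathfrak a(y-y')\qquad\text{whenever }\sum_yc_y=0 .
\end{equation}
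Here $\mathfrak a(0)=0$ and $\mathfrak a(y)=\log\|y\|+O(1)$ is the suitably normalized potential kernel. We write $\tau=2\pi/\beta$ for the period. All quantities that we study are unchanged if the same multiple of $\tau$ is added to every height, and we identify fields that differ in this way.

With this convention and our choice of $\phi_0$, the law of $\phi$ is translation invariant and has the Markov property. That is, for finite $D$, the conditional law of $\phi$ given its values outside $D$ is that of the free field in $D$. Equivalently, $\phi$ is the sum of the harmonic extension of these values and an independent zero boundary field in $D$. For the standard estimates on lattice Green functions and Poisson kernels used below, see \cite{LL}.

We will use the test functions
\begin{equation}\label{eq:test}
u_{z,r_1,r_2}(y)=\log r_2-\log\big(\min\{r_2,\max\{r_1,\|y-z\|\}\}\big),\qquad y\in\R^2,\quad 1\le r_1<r_2 .
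\end{equation}
Comparing the sum with an integral shows that their restrictions to $\Z^2$ satisfy
\begin{equation}\label{eq:testenergy}
\cE(u_{z,r_1,r_2})\le2\pi\log(r_2/r_1)+C .
\end{equation}

\subsection{Imaginary chaos}\label{sec:chaos}

Let $0<\beta<\sqrt2$. Let $\Gamma$ be the continuum zero boundary free field in $(-4,4)^2$, restricted to $U=(-2,2)^2$. Its covariance is $-\log\|s-s'\|$ plus a function that is smooth on $\overline U\times\overline U$.

Fix a smooth radial function $\rho\geq0$ of integral one, supported in $\{\|s\|<1/2\}$. Let $\Gamma_\varepsilon$ be the convolution of $\Gamma$ with $\varepsilon^{-2}\rho(\cdot/\varepsilon)$. By \cite[Theorem 1.1]{JSW} and its proof, for $f\in C_c^\infty(U)$ the variables
\[
\mu_\varepsilon(f)=\int f(s)\,e^{i\beta\Gamma_\varepsilon(s)+\frac{\beta^2}2\E\Gamma_\varepsilon(s)^2}ds
\]
converge in $L^2(\P)$ to $\mu(f)$, where the random generalized function $\mu$ is the imaginary chaos of $\Gamma$. The following is the main theorem of \cite{AJ}, specialized to this field.

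\begin{theorem}[Aru and Junnila]\label{th:AJ}
For every $f\in C_c^\infty(U)$ and $j=1,2$, the variable $\Gamma(\partial_jf)$ is almost surely equal to a measurable function of $\mu$.
\end{theorem}

Every function in $C_c^\infty(U)$ with zero integral is the divergence of a smooth vector field with compact support in $U$. The theorem therefore applies to all such test functions. We also need to know the additive constant modulo $\tau$.

\begin{corollary}\label{co:AJ}
The vector
\[
\Omega=\big(e^{i\beta\Gamma(\rho)},\ \Gamma(\rho(\cdot-e_1)-\rho),\ \Gamma(\rho(\cdot-e_2)-\rho)\big)\in\C\times\R^2
\]
is almost surely equal to a measurable function of $\mu$.
\end{corollary}

\begin{proof}
Only the first coordinate requires an argument. The variable $e^{-i\beta\Gamma(\rho)}\mu_\varepsilon(f)$ depends on $\Gamma$ only through the differences $\Gamma_\varepsilon(s)-\Gamma(\rho)$. Hence its limit $e^{-i\beta\Gamma(\rho)}\mu(f)$ is a function of $\mu$. Letting $f$ run through a countable dense family, we recover $e^{i\beta\Gamma(\rho)}$ on the event $\mu\neq0$. This event has probability one, because $\Gamma(\partial_1\rho)$ is a function of $\mu$ and its law has no atoms.
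\end{proof}

\subsection{Weak channels}\label{sec:channels}

For a square integrable real variable $X$, we write $\mmse(X\mid Z)=\E\Var(X\mid Z)$. This quantity decreases when information is added, and its square root is a seminorm in $X$.

The next lemma is a form of the comparison with the erasure channel used in \cite{PW,AB}. Bounds in terms of the Hellinger distance appear in \cite{OP}. We include the short proof.

\begin{lemma}\label{le:erasure}
Suppose that the conditional law of $Y$ given $(X,Z,S)$ is $W_S$, and that $H^2(W_s,W_{s'})\le h^2$ for all $s,s'$. Then for every $q$ with $\min\{1,4h^2\}\le q\le1$,
\[
\mmse(X\mid Z,Y)\ \ge\ (1-q)\,\mmse(X\mid Z)+q\,\mmse(X\mid Z,S).
\]
\end{lemma}

\begin{proof}
By conditioning on $Z$, we may assume that $Z$ is constant. Put $g(S)=\E[X\mid S]-\E X$ and
\[
F(Y)=\E[g(S)\mid Y]=\E[X\mid Y]-\E X .
\]
Write $W_sF=\int F\,dW_s$. The Cauchy--Schwarz inequality gives
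\[
(W_sF-W_{s'}F)^2\le2h^2\,(W_sF^2+W_{s'}F^2).
\]
Let $S'$ be an independent copy of $S$. Since $g(S)$ is centred,
\[
\E F(Y)^2=\E\big[g(S)(W_SF-W_{S'}F)\big]\le2h\,\big(\E g(S)^2\big)^{1/2}\big(\E F(Y)^2\big)^{1/2}.
\]
Together with Jensen's inequality, this shows that $\E F(Y)^2\le q\,\E g(S)^2$. The claim follows, since $\mmse(X\mid Y)=\Var X-\E F(Y)^2$ and $\mmse(X\mid S)=\Var X-\E g(S)^2$.
\end{proof}

The right-hand side is the expected error in the following experiment: toss an independent coin with success probability $q$, replace $Y$ by $S$ on success, and discard $Y$ otherwise. We refer to this operation as \emph{thinning $Y$ with probability $q$}. The lemma says that thinning does not increase the expected error.

\begin{lemma}\label{le:wrapped}
Let $W_s$ be the law of $s\,e^{i\beta N}$, where $N$ is a centred Gaussian of variance $v>0$. Then Lemma \ref{le:erasure} applies with $q=\min\{1,64e^{-\beta^2v}\}$.
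\end{lemma}

\begin{proof}
We may assume that $e^{-\beta^2v}\le1/2$. Let $w$ be the density of $W_s$ with respect to the uniform probability measure on the circle. By Parseval's identity,
\[
\int(\sqrt w-1)^2\le\int(w-1)^2=2\sum_{n\ge1}e^{-n^2\beta^2v}\le4e^{-\beta^2v}.
\]
The triangle inequality gives $H^2(W_s,W_{s'})\le16e^{-\beta^2v}$.
\end{proof}

With these tools in hand, we turn to the lower bounds.

\section{Lower bounds on the error: thinning at every scale}\label{sec:lower}

In this section we prove Theorem \ref{th:rough}, Proposition \ref{pr:critical} and the lower bound in Theorem \ref{th:recovery}. Only assumption (W1) is used. All three results follow from the next proposition.

\begin{proposition}\label{pr:main}
There is $C_*=C_*(\beta)\geq2$ with the following property. Let $M\ge10^4$ and $K\ge0$ be integers, and suppose that
\begin{equation}\label{eq:delta}
\delta:=4\kappa p\sum_{j=0}^K\big(C_*M^{2-\beta^2}\big)^j\le M^{-2-\beta^2}.
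\end{equation}
Let $\phi$ be the free field in $Q(0,R)$, where $R\ge M^{K+1}$, with arbitrary fixed boundary values. If $Y$ is obtained from $\phi$ through a channel of strength $p$, then
\[
\mmse(\phi_0\mid Y)\ge(1-C_*M^2\delta)\log M^{K+1}-C_* .
\]
The constant $C_*$ may be chosen to be bounded for $\beta$ in a bounded set.
\end{proposition}

In Section \ref{sec:hierarchy} we construct a sequence of random sets that will describe where phases are still observed after each step. Section \ref{sec:collapse} provides test functions that are constant wherever gradients have been revealed. The thinning is carried out in Section \ref{sec:thinning}, and the consequences are drawn in Section \ref{sec:consequences}. Until then, constants depend only on $\beta$, and in particular not on $M$ or $K$.

\subsection{A random hierarchy of sparse sets}\label{sec:hierarchy}

Put $\ell_k=M^k$. A \emph{$k$-block} is a set of the form $(z+[0,\ell_k)^2)\cap\Z^2$ with $z\in\ell_k\Z^2$, and we call $z$ its corner. Set
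\[
p_0=4\kappa p,\qquad q=\min\{1,C_1M^{-\beta^2}\},
\]
where $C_1$ is a constant that will be fixed after Lemma \ref{le:damping}. Note that $p_0<1$ by \eqref{eq:delta}.

Let $A_0\subset\Z^2$ contain each site independently with probability $p_0$. Let $\omega_{k,z}$, for $k\ge0$ and $z\in\ell_k\Z^2$, be independent coins with success probability $q$. We regard $\1\{z\in A_0\}$ and $\omega_{k,z}$ as \emph{attached to} $z$. All of these variables are independent of $\phi$. We now define sets $A_k\subset\ell_k\Z^2$ recursively.

\begin{definition}\label{def:hierarchy}
Suppose that $A_0,\dots,A_k$ have been defined.
\begin{enumerate}[label={\rm(\roman*)}]
\item The \emph{groups} of level $k$ are the connected components of $A_k$, where two points are joined if their distance is at most $\ell_{k+1}$.
\item A group is \emph{small} if its diameter is at most $6\ell_k$. Its lexicographically first point $z$ is then called a \emph{leader} of level $k$, and $Q(z,9\ell_k)$ is called its \emph{core}.
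\item $U_k$ is the union of the $k$-blocks that meet $Q(z,22\ell_k)$ for some leader $z$ of level $k$. We put $N_k(y)=\#\{j<k:y\in U_j\}$.
\item A point $z\in\ell_k\Z^2$ is \emph{obstructed} if
\[
\sum_{y:\ 40\ell_k<|y-z|\le\ell_{k+1}/2}\big(9^{N_k(y)}-1\big)>\ell_k^2 .
\]
\item A point $z\in A_k$ is \emph{promoted} if its group is not small. It is also promoted if it is a leader and either it is obstructed or $\omega_{k,z}=1$.
\item $A_{k+1}$ consists of the corners of the $(k+1)$-blocks that contain a promoted point.\hfill$\blacksquare$
\end{enumerate}
\end{definition}

Distinct leaders of level $k$ are at distance greater than $\ell_{k+1}$. The construction is local, in the following sense.

\begin{lemma}\label{le:local}
The event $\{z\in A_k\}$ is determined by the variables attached to $Q(z,3\ell_k)$. The number $N_k(y)$ is determined by those attached to $Q(y,2\ell_k)$. Neither depends on the coins of level $k$ or higher.
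\end{lemma}

\begin{proof}
The case $k=0$ is clear. Assume the statement up to level $k$.

The group of a point $z\in A_k$ is small if and only if the set $A_k\cap Q(z,6\ell_k)$ has diameter at most $6\ell_k$ and no other point of $A_k$ lies within distance $\ell_{k+1}$ of it. In that case this set is the group. Hence smallness and leadership are determined within distance $\ell_{k+1}+9\ell_k$ of $z$.

It follows that $N_{k+1}(y)$ is determined within distance $\ell_{k+1}+32\ell_k\le2\ell_{k+1}$ of $y$. Obstruction of $z$ is determined within distance $\ell_{k+1}/2+2\ell_k$ of $z$. Therefore membership in $A_{k+1}$ is determined within distance $2\ell_{k+1}+9\ell_k\le3\ell_{k+1}$.
\end{proof}

Write
\[
p_k=\sup_z\P(z\in A_k),\qquad\delta_k=\sum_{j=0}^k2^jp_j .
\]
The sets $U_j$ of different levels are correlated. The following deterministic bound lets us ignore these correlations.

\begin{lemma}\label{le:weights}
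For every $j$-block $B$ we have $\sum_{y\in B}9^{N_j(y)}\le2^j\ell_j^2$. Consequently,
\begin{equation}\label{eq:weights}
\E\sum_{y\in B}\1_{U_j}(y)\,9^{N_j(y)}\le C\,2^jp_j\,\ell_j^2 .
\end{equation}
\end{lemma}

\begin{proof}
At most four leaders of level $j$ lie within distance $22\ell_j$ of a given $(j+1)$-block. Each of them contributes $45^2$ blocks to $U_j$. So at most $8100$ of the $M^2$ sub-blocks of a $(j+1)$-block lie in $U_j$. Since $M^2+8\cdot8100\le2M^2$, the first claim follows by induction. For the second, note that a $j$-block is either contained in $U_j$ or disjoint from it, and that $\P(B\subset U_j)\le45^2p_j$.
\end{proof}

We will combine \eqref{eq:weights} with the telescoping identity
\begin{equation}\label{eq:telescope}
9^{N_k(y)}-1=8\sum_{j<k}\1_{U_j}(y)\,9^{N_j(y)} .
\end{equation}

\begin{lemma}\label{le:recursion}
If $C_*$ is large enough and \eqref{eq:delta} holds, then $\delta_K\le\delta$.
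\end{lemma}

\begin{proof}
We bound the probability that a given $(k+1)$-block $B$ contains a promoted point.

Suppose first that $z\in B\cap A_k$ belongs to a group that is not small. By the description of small groups in the proof of Lemma \ref{le:local}, the box $Q(z,2\ell_{k+1})$ contains two points of $A_k$ at distance greater than $6\ell_k$. For two given points at such a distance, the events of belonging to $A_k$ are independent. So this case has probability at most $CM^4p_k^2$.

Next, by \eqref{eq:weights}, \eqref{eq:telescope} and Markov's inequality, a given point $z$ is obstructed with probability at most $CM^2\delta_k$. By Lemma \ref{le:local}, obstruction depends only on variables attached to points at distance greater than $38\ell_k$ from $z$. It is therefore independent of $\{z\in A_k\}$, and so is $\omega_{k,z}$.

There are $M^2$ choices of $z$ in $B$, and $p_k\le\delta_k$. We obtain
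\begin{equation}\label{eq:recursion}
p_{k+1}\le M^2p_k\,(q+CM^2\delta_k)+CM^4p_k^2\le\big(C_1M^{2-\beta^2}+CM^4\delta_k\big)\,p_k .
\end{equation}
As long as $\delta_k\le M^{-2-\beta^2}$, this gives $2^{k+1}p_{k+1}\le C_*M^{2-\beta^2}\,2^kp_k$. By induction and \eqref{eq:delta}, we have $2^kp_k\le p_0(C_*M^{2-\beta^2})^k$ for all $k\le K$.
\end{proof}

\subsection{Collapsing the cores}\label{sec:collapse}

For each level $j$ we define a map $\Psi_j:\R^2\to\R^2$. If $z$ is a leader of level $j$ and $|y-z|\le20\ell_j$, we put
\[
\Psi_j(y)=z+\Big(2-\frac{20\ell_j}{|y-z|}\Big)_+(y-z),
\]
with $\Psi_j(z)=z$. Elsewhere we put $\Psi_j(y)=y$. The squares involved are disjoint, so $\Psi_j$ is well defined. It is $3$-Lipschitz in the maximum norm, it moves each point by at most $10\ell_j$, and it sends $\{|y-z|\le10\ell_j\}$ to $z$.

Set $\Theta_k=\Psi_{k-1}\circ\dots\circ\Psi_0$, with $\Theta_0$ the identity.

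\begin{lemma}\label{le:collapse}
The map $\Theta_k$ has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item It moves each point by at most $\ell_k/100$, and it is constant on each core of level $j<k$.
\item Let $\{y,y'\}$ be an edge. If $N_k(y)=0$, then $\Theta_k$ fixes $y$ and $y'$. Otherwise
\[
|\Theta_k(y)-\Theta_k(y')|\le3^{N_k(y)},
\]
and both points move by at most $11\ell_j$, where $j<k$ is the largest index with $y\in U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\Psi_0,\dots,\Psi_j$ together move a point by at most $10\sum_{i\le j}\ell_i\le11\ell_j\le\ell_{j+1}/100$. In particular, $\Theta_j$ maps the core of a leader $z$ of level $j$ into $\{|y-z|\le10\ell_j\}$, and $\Psi_j$ then sends it to $z$. This proves (i).

If $y\notin U_j$, then $\Theta_j(y)$ and $\Theta_j(y')$ are at distance greater than $20\ell_j$ from all leaders of level $j$. They are therefore fixed by $\Psi_j$. So only the $N_k(y)$ maps $\Psi_j$ with $y\in U_j$ act on the pair, and (ii) follows.
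\end{proof}

We can now show that around an unobstructed leader, the revealed gradients hardly reduce the variance. For a leader $z$ of level $k$, write $D_z=Q(z,\ell_{k+1}/4)$.

\begin{lemma}\label{le:damping}
Let $z$ be an unobstructed leader of level $k$. There is a function $u$ on $\Z^2$ that vanishes outside $D_z$, is constant on every core of level at most $k$, and satisfies
\[
\frac{2\pi\,u(z)^2}{\cE(u)}\ge\log M-C_0 ,
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Take $u=u_{z,r_1,r_2}\circ\Theta_k$ with $r_1=100\ell_k$ and $r_2=\ell_{k+1}/5$. By Lemma \ref{le:collapse}(i), $u$ vanishes outside $D_z$, equals $\log(M/500)$ on $Q(z,50\ell_k)$, and is constant on the cores of lower levels. The other cores of level $k$ are disjoint from $D_z$.

Let $\{y,y'\}$ be an edge. If $N_k(y)=0$, then $u$ has the same increment along it as $u_{z,r_1,r_2}$. Otherwise the increment is at most $C3^{N_k(y)}/\ell_k$ in absolute value, and it vanishes unless $40\ell_k<|y-z|\le\ell_{k+1}/2$. Since $z$ is not obstructed, \eqref{eq:testenergy} gives
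\[
\cE(u)\le2\pi\log M+C+C\ell_k^{-2}\sum_{40\ell_k<|y-z|\le\ell_{k+1}/2}\big(9^{N_k(y)}-1\big)\le2\pi\log M+C .
\]
The claim follows.
\end{proof}

The constant $C_0$ does not depend on $q$, so we may now fix $C_1=64e^{\beta^2C_0}$.

\subsection{Thinning the observations}\label{sec:thinning}

For $0\le k\le K$ put
\[
n_k=\ell_{K+1}-\sum_{j=1}^k\ell_j ,
\]
so that $n_k\ge\ell_{K+1}/2$. For a fixed realization of the hierarchy, let $\cI_k$ be the $\sigma$-algebra generated by the following functions of the field:
\begin{enumerate}[label={\rm(\alph*)}]
\item the values $\phi_y$ for $|y|>n_k$;
\item the gradient of $\phi$ inside each core of level $j<k$;
\item for each $z\in A_k$, the phase $e^{i\beta\phi_z}$ and the gradient of $\phi$ inside $Q(z,3\ell_k)$.
\end{enumerate}
Only finitely many items of types (b) and (c) are not already determined by (a). The number $m_k=\mmse(\phi_0\mid\cI_k)$ is a function of the hierarchy, and below $\E$ also denotes the average over the hierarchy. Define the event
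\[
\cG_k=\big\{A_j\cap Q(0,2\ell_{j+1})=\emptyset\ \text{ for all }j\le k\big\}.
\]
The following lemma is the heart of the argument.

\begin{lemma}\label{le:monotone}
We have $\mmse(\phi_0\mid Y)\ge\E[m_K\1_{\cG_K}]$.
\end{lemma}

\begin{proof}
We first reveal the field outside $Q(0,n_0)$. This can only decrease the error, and it makes the observations outside that box redundant. We then thin the remaining observations $Y_y$ one at a time with probability $p_0$, applying Lemma \ref{le:erasure} with $S=e^{i\beta\phi_y}$ and (W1). What remains is measurable with respect to $\cI_0$. Hence $\mmse(\phi_0\mid Y)\ge\E m_0$.

Now let $k<K$. Fix $A_0$ and the coins of levels below $k$ so that $\cG_k$ occurs. This determines $A_k$, the leaders of level $k$, and which of them are obstructed. We claim that
\begin{equation}\label{eq:step}
m_k\ge\E_{\omega_k}m_{k+1},
\end{equation}
where the average is over the coins of level $k$. Since $\cG_{k+1}\subset\cG_k$, the lemma follows from \eqref{eq:step} by induction.

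To prove the claim, we first add to $\cI_k$ the gradient inside all cores of level $k$. The core of a small group contains the boxes $Q(z',3\ell_k)$ around all points $z'$ of the group. So the information now consists of
\begin{itemize}
\item the field outside $Q(0,n_k)$;
\item the gradient on the set $E$ of edges that lie in a core of level at most $k$, or in a box $Q(z',3\ell_k)$ with $z'$ in a group of level $k$ that is not small;
\item the phases at the leaders of level $k$ and at the points of the groups of level $k$ that are not small.
\end{itemize}

Call a leader $z$ of level $k$ \emph{eligible} if it is unobstructed and $D_z\subset Q(0,n_k)$. For such $z$, let $\mathcal F_z$ be generated by the field outside $D_z$ and by $\nabla\phi|_E$. Given $\mathcal F_z$, the height $\phi_z$ is Gaussian, with a mean $b_z$ and a deterministic variance $v_z$.

The function $u$ of Lemma \ref{le:damping} is admissible in \eqref{eq:dirichlet}, because the boxes belonging to other groups of level $k$ are disjoint from $D_z$. Hence $v_z\ge\log M-C_0$.

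The mean $b_z$ is a linear function of $\phi|_{D_z\cup\partial D_z}$, and it increases by $c$ when $c$ is added to the field. Consequently,
\begin{equation}\label{eq:Sz}
S_z:=e^{i\beta b_z}\ \text{ is determined by $e^{i\beta\phi_z}$ and the differences of $\phi$ in $D_z\cup\partial D_z$}.
\end{equation}

We process the eligible leaders one at a time. At the turn of $z$, let $Z$ be all the current information except the phase $e^{i\beta\phi_z}$. Then $Z$ is $\mathcal F_z$-measurable. Indeed, the other observed phases are located outside $D_z$, and a variable $S_{z'}$ acquired at an earlier turn depends only on the field in $D_{z'}\cup\partial D_{z'}$, which is disjoint from $D_z$. The target $\phi_0$ is also $\mathcal F_z$-measurable, since $0\notin D_z$ on $\cG_k$.

Therefore, given $(\phi_0,Z,S_z)$, the phase $e^{i\beta\phi_z}$ has the law of $S_ze^{i\beta N}$, where $N$ is a centred Gaussian of variance $v_z$. By Lemma \ref{le:wrapped} and our choice of $C_1$, we may thin this phase with probability $q$ without increasing the expected error. We use the coin $\omega_{k,z}$ for this purpose.

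It remains to check that the information left at the end is contained in $\cI_{k+1}$.
\begin{itemize}
\item The gradients in the cores of level at most $k$ belong to $\cI_{k+1}$ by definition.
\item If $z$ is promoted and $w\in A_{k+1}$ is the corner of its $(k+1)$-block, then $Q(w,3\ell_{k+1})$ contains $Q(z,\ell_{k+1})$. So $\cI_{k+1}$ determines the phase at $z$ and all differences of $\phi$ in $Q(z,\ell_{k+1})$. This accounts for the groups that are not small and for the obstructed leaders. By \eqref{eq:Sz}, it also accounts for the variables $S_z$ with $\omega_{k,z}=1$.
\item If $z$ is a leader with $D_z\not\subset Q(0,n_k)$, then $|z|>n_{k+1}$, and so $\cI_{k+1}$ determines $\phi_z$.
\end{itemize}
This proves \eqref{eq:step}.
\end{proof}

On the event $\cG_K$, no phases are left near the origin, and the remaining problem is Gaussian.

\begin{proof}[Proof of Proposition \ref{pr:main}]
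By Lemma \ref{le:recursion},
\[
\P(\cG_K^c)\le\sum_{j\le K}(4M+1)^2p_j\le25M^2\delta .
\]
On $\cG_K$, the boxes $Q(z,3\ell_K)$ with $z\in A_K$ lie outside $Q(0,n_K)$. So $\cI_K$ is generated by the field outside $Q(0,n_K)$ and by the gradients in the cores of levels below $K$.

Put $r=\ell_{K+1}/4$ and $u=u_{0,1,r}\circ\Theta_K$. This function vanishes outside $Q(0,n_K)$ and is constant on these cores. On $\cG_K$, the set $U_j$ is disjoint from $Q(0,\ell_{j+1})$ for each $j<K$. In particular $\Theta_K(0)=0$ and $u(0)=\log r$. By \eqref{eq:dirichlet},
\[
m_K\ge\frac{2\pi\log^2r}{\cE(u)}\qquad\text{on }\cG_K .
\]

Let $\{y,y'\}$ be an edge with $N_K(y)\geq1$. By Lemma \ref{le:collapse}(ii), on $\cG_K$ the images of both endpoints lie within distance $|y|/2$ of $y$. Hence $|u(y)-u(y')|\le C3^{N_K(y)}/|y|$. Using \eqref{eq:testenergy} and \eqref{eq:telescope}, we get on $\cG_K$ that
\[
\cE(u)\le2\pi\log r+C+C\sum_{j<K}\ \sum_{\ell_{j+1}<|y|\le\ell_{K+1}}\frac{\1_{U_j}(y)\,9^{N_j(y)}}{|y|^2}.
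\]
In the inner sum, $|y|$ varies by at most a factor of two over each $j$-block. So \eqref{eq:weights} gives
\[
\E[\cE(u)\1_{\cG_K}]\le2\pi(1+C\delta)\log r+C .
\]
Finally, by Lemma \ref{le:monotone} and the Cauchy--Schwarz inequality,
\[
\mmse(\phi_0\mid Y)\ge\frac{2\pi\,\P(\cG_K)^2\log^2r}{\E[\cE(u)\1_{\cG_K}]}\ge(1-CM^2\delta)\log r-C .
\]
This is the claim, after enlarging $C_*$ if necessary.
\end{proof}

\subsection{Consequences for the three regimes}\label{sec:consequences}

We return to the field on $\Z^2$. Suppose that $|x|\geq3M^{K+1}$, and reveal the field outside the boxes $Q(0,M^{K+1})$ and $Q(x,M^{K+1})$. The fields in the two boxes, together with their observations, are then conditionally independent. So the conditional variances of the two heights add up. Under \eqref{eq:delta}, Proposition \ref{pr:main} gives
\begin{equation}\label{eq:twobox}
\Err(x)\ge2(1-C_*M^2\delta)\log M^{K+1}-2C_* .
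\end{equation}

\begin{proof}[Proof of Theorem \ref{th:rough}]
The upper bound is the unconditional variance. For the lower bound, fix $M\geq10^4$ so large that $C_*M^{2-\beta^2}\le1/2$. Then $\delta\le8\kappa p$ for every $K$. Choose $p_*$ so that
\[
8\kappa p_*\le\min\{M^{-2-\beta^2},\,(2C_*M^2)^{-1}\}.
\]
If $|x|\geq3M$, apply \eqref{eq:twobox} with the largest $K$ for which $3M^{K+1}\le|x|$. For smaller $|x|$ the claim is trivial once $C$ is large.
\end{proof}

\begin{remark}\label{re:quant}
For $2<\beta^2\le3$, the constant $C_*$ is absolute, and we may take $M\le\exp(C/(\beta^2-2))$ in the proof above. For $\kappa=2$ this gives $p_*\ge\exp(-C'/(\beta^2-2))$, together with the lower bound $\Err(x)\ge\log\|x\|-C(\beta)$. This is the quantitative claim of Corollary \ref{co:pc}.\hfill$\blacksquare$
\end{remark}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:recovery}, and of Proposition \ref{pr:critical}]
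Let $\beta^2\le2$, let $p$ be small, and write $t=\log\frac1p$. Put $\gamma=C_*M^{2-\beta^2}\ge2$, so that $\delta\le8\kappa p\gamma^K$. For the values of $M$ chosen below, let $K\ge0$ be the largest integer with $8\kappa p\gamma^K\le M^{-5}$. Then \eqref{eq:delta} holds, $C_*M^2\delta\le C_*M^{-3}$, and
\[
(K+1)\log\gamma\ge t-5\log M-C .
\]

If $\beta^2<2$, take $M=\lceil e^{\sqrt t}\,\rceil$. Then
\[
\log M^{K+1}\ge\frac{t-C\sqrt t}{2-\beta^2+C/\sqrt t}\ge\frac t{2-\beta^2}-C'\sqrt t .
\]
By \eqref{eq:twobox}, $\liminf_{\|x\|\to\infty}\Err(x)\ge\frac{2t}{2-\beta^2}-C\sqrt t$.

If $\beta^2=2$, take $M=\lceil p^{-1/10}\rceil$. Then $\gamma=C_*$, so $K+1\ge ct$, while $\log M\ge t/10$. Now \eqref{eq:twobox} gives Proposition \ref{pr:critical}.
\end{proof}

All our lower bounds are now established, and we pass to the construction of estimators.

\section{Upper bounds on the error: recovery through imaginary chaos}\label{sec:upper}

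Throughout this section $0<\beta<\sqrt2$, and only assumption (W2) is used. We first estimate the field in one box of side comparable to $p^{-1/(2-\beta^2)}$. We then show that the boxes where this fails are sparse, and finally we join the remaining boxes together.

\subsection{An estimator in a single box}\label{sec:local}

For a large integer $\ell$ and $z\in\Z^2$, define
\[
\bar\phi_z=\frac{\sum_y\rho(y/\ell-z)\,\phi_y}{\sum_y\rho(y/\ell)},\qquad
\Omega_z=\big(e^{i\beta\bar\phi_z},\ \bar\phi_{z+e_1}-\bar\phi_z,\ \bar\phi_{z+e_2}-\bar\phi_z\big).
\]
Let $G_\ell$ be the covariance of the zero boundary free field in $Q(0,4\ell-1)$. For $f\in C_c^\infty(U)$ put
\begin{align*}
\mu^\ell(f)&=\ell^{-2}\sum_yf(y/\ell)\,e^{\frac{\beta^2}2G_\ell(y,y)}\,e^{i\beta\phi_y},\\
\widehat\mu_z(f)&=\ell^{-2}\sum_yf(y/\ell)\,e^{\frac{\beta^2}2G_\ell(y,y)}\,T(Y_{\ell z+y}).
\end{align*}
The second quantity is computed from the observations. Since $G_\ell(y,y)\le\log\ell+C$, assumption (W2) gives
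\begin{equation}\label{eq:noise}
\E\big[|\widehat\mu_0(f)-\mu^\ell(f)|^2\ \big|\ \phi\big]\le C_f\,\frac{\ell^{\beta^2-2}}p .
\end{equation}

Set $\varepsilon_0=\frac1{10}\min\{1,1/\beta\}$. Given $f_1,\dots,f_n\in C_c^\infty(U)$ and a function $\Phi:\C^n\to\C\times\R^2$, we say that $z$ is \emph{good} if
\[
\big\|\Phi\big(\widehat\mu_z(f_1),\dots,\widehat\mu_z(f_n)\big)-\Omega_z\big\|\le\varepsilon_0,
\]
and \emph{bad} otherwise. This depends only on the observations in $Q(\ell z,2\ell)$ and on the field there, up to adding a multiple of $\tau$.

\begin{lemma}\label{le:onebox}
For every $\eta>0$ there are $f_1,\dots,f_n$, a Lipschitz function $\Phi$ and a constant $C_\eta\geq1$ with the following property. If $\ell\ge C_\eta\,p^{-1/(2-\beta^2)}$ and $\phi$ is the zero boundary free field in $Q(0,4\ell-1)$, then $\P(0\text{ is bad})\le\eta$.
\end{lemma}

\begin{proof}
The $\sigma$-algebra of $\mu$ is generated by countably many of the variables $\mu(f)$. By Corollary \ref{co:AJ}, we can therefore find $f_1,\dots,f_n$ and a Lipschitz function $\Phi$ such that
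\[
\P\big(\|\Phi(\mu(f_1),\dots,\mu(f_n))-\Omega\|\ge\varepsilon_0/2\big)\le\eta/4 .
\]
By Lemma \ref{le:convergence}, the corresponding probability for $\mu^\ell$ and $\Omega_0$ is at most $\eta/2$ once $\ell$ is large. By \eqref{eq:noise}, replacing $\mu^\ell$ by $\widehat\mu_0$ changes the value of $\Phi$ by at most $\varepsilon_0/2$, outside an event of probability $\eta/2$, once $p\ell^{2-\beta^2}$ is large. Both requirements hold if $C_\eta$ is large enough.
\end{proof}

\subsection{Bad boxes are sparse}\label{sec:sparse}

From now on $\phi$ is again the field on $\Z^2$.

\begin{lemma}\label{le:peierls}
For every $\theta>0$, one can choose $\eta$ in Lemma \ref{le:onebox} so that whenever $\ell\ge C_\eta\,p^{-1/(2-\beta^2)}$,
\[
\P(\text{all }z\in S\text{ are bad})\le\theta^{\#S}\qquad\text{for every finite }S\subset\Z^2 .
\]
\end{lemma}

\begin{proof}
Some residue class modulo $9\Z^2$ contains at least $\#S/81$ points of $S$. Since $\theta$ is arbitrary, we may assume that $S$ lies in one class. The boxes $V_z=Q(\ell z,4\ell-1)$, $z\in S$, are then at distance greater than $\ell$ from each other.

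Let $h_z$ be the harmonic extension to $V_z$ of the field outside it, and put
\[
J_z=\cE_{Q(\ell z,3\ell)}(h_z).
\]
Given the field outside these boxes, the differences $\phi-h_z$ are independent zero boundary fields.

\smallskip
\emph{Boxes with small $J_z$.} Suppose that $J_z\le L$. Let $c\in\tau\Z$ be closest to the average of $h_z$ over $Q(\ell z,3\ell)$. Let $\chi$ be a cutoff function with gradient $O(1/\ell)$ that equals one on $Q(\ell z,2\ell)$ and vanishes outside $Q(\ell z,3\ell-1)$. By the Poincar\'e inequality, the function $g=\chi(h_z-c)$ satisfies $\cE(g)\le C(L+1)$.

On $Q(\ell z,2\ell)$, the field $\phi-c$ is the sum of $g$ and the zero boundary field in $V_z$. Shifting the latter by $g$ changes its law by a density whose second moment is $e^{\cE(g)/2\pi}$. By Lemma \ref{le:onebox} and the Cauchy--Schwarz inequality, the conditional probability that $z$ is bad is at most
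\[
\eta'=e^{C(L+1)}\sqrt\eta .
\]
It follows that
\begin{equation}\label{eq:product}
\P(\text{all }z\in S\text{ are bad})\le\E\prod_{z\in S}\big(\1\{J_z>L\}+\eta'\big).
\end{equation}

\emph{Large values of $J_z$ are rare.} Let $\{y,y'\}$ be an edge of $Q(\ell z,3\ell)$. The standard bounds on the Poisson kernel and its gradient show that
\[
h_z(y)-h_z(y')=\sum_{w\in\partial V_z}c_w\phi_w,\qquad\text{where }\sum_wc_w=0\text{ and }|c_w|\le C\ell^{-2}.
\]
By \eqref{eq:potential}, the variance of this sum is at most
\[
C\ell^{-4}\sum_{w,w'\in\partial V_z}|\mathfrak a(w-w')-\log\ell|\le C\ell^{-2}.
\]
Hence $\E J_z\le C$.

We can realize $\nabla\phi$ as $\sqrt{2\pi}$ times the image of a standard Gaussian white noise $\xi$ on the edges under an orthogonal projection. On the edges that meet $V_z$, the gradient $\nabla h_z$ is in turn an orthogonal projection of $\nabla\phi$. These edge sets are disjoint for different $z\in S$. So for $S'\subset S$ we have $\sum_{z\in S'}J_z=2\pi\|B\xi\|^2$, where $B$ is a contraction of finite rank. If $\lambda_i\in[0,1]$ are the eigenvalues of $B^*B$, then
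\[
\E\exp\Big(\frac1{8\pi}\sum_{z\in S'}J_z\Big)=\prod_i(1-\lambda_i/2)^{-1/2}\le\exp\Big(\frac1{4\pi}\sum_{z\in S'}\E J_z\Big)\le e^{C\#S'} .
\]
Thus $\P(J_z>L\text{ for all }z\in S')\le e^{(C-L/8\pi)\#S'}$.

Expanding the product in \eqref{eq:product}, we bound its right-hand side by $(e^{C-L/8\pi}+\eta')^{\#S}$. It remains to choose first $L$ large and then $\eta$ small.
\end{proof}

\subsection{Joining the boxes}\label{sec:joining}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:recovery}]
Apply Lemma \ref{le:peierls} with $\theta=10^{-4}$, and let
\[
\ell=\lceil C_\eta\,p^{-1/(2-\beta^2)}\rceil .
\]
Let $\phi'$ be a second field such that $\phi$ and $\phi'$ are independent and identically distributed given $Y$. Then $(\phi',Y)$ has the same law as $(\phi,Y)$. Writing $\psi_z=\bar\phi_z-\bar\phi'_z$, we have
\begin{equation}\label{eq:replica}
\mmse(\bar\phi_z-\bar\phi_0\mid Y)=\tfrac12\E(\psi_z-\psi_0)^2 .
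\end{equation}

Call $z$ \emph{open} if it is good for both $(\phi,Y)$ and $(\phi',Y)$, and \emph{closed} otherwise. Split a finite set $S$ into the sites that are bad for $\phi$ and those that are bad for $\phi'$, and use the Cauchy--Schwarz inequality. This shows that all sites of $S$ are closed with probability at most $(2\sqrt\theta)^{\#S}=50^{-\#S}$.

We now use the usual Peierls argument. A $*$-path is a path that may also take diagonal steps. There are at most $8^m$ self-avoiding $*$-paths with $m$ sites starting from a given site. Hence there is almost surely no infinite closed $*$-path, and $Q(z,n)$ is surrounded by a closed $*$-circuit with probability at most $Ce^{-cn}$. By planar duality there is a unique infinite open nearest neighbour cluster $\mathcal C$, and $d_z=\dist(z,\mathcal C)$ satisfies
\begin{equation}\label{eq:distance}
\P(d_z\ge n)\le Ce^{-cn}.
\end{equation}

At an open site $z$, the vectors $\Omega_z$ of the two fields lie within $\varepsilon_0$ of the same function of $Y$. By the choice of $\varepsilon_0$, this implies
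\[
\dist(\psi_z,\tau\Z)\le\tau/10\qquad\text{and}\qquad|\psi_{z+e_j}-\psi_z|\le\tau/10,\quad j=1,2 .
\]
So the multiple of $\tau$ that is closest to $\psi_z$ is the same at neighbouring open sites, and hence it is constant on $\mathcal C$. Therefore, for any $z$,
\[
|\psi_z-\psi_0|\le\tau+\max_{|w-z|\le d_z}|\psi_w-\psi_z|+\max_{|w|\le d_0}|\psi_w-\psi_0| .
\]

Each of $\phi$ and $\phi'$ is a free field, and $\Var(\bar\phi_w-\bar\phi_z)\le C\log(2+|w-z|)$ by \eqref{eq:potential}. Together with \eqref{eq:distance}, this gives
\[
\E\max_{|w-z|\le d_z}|\psi_w-\psi_z|^2\le\sum_{n\ge1}\P(d_z=n)^{1/2}\Big(\sum_{|w-z|\le n}\E|\psi_w-\psi_z|^4\Big)^{1/2}\le C .
\]
By \eqref{eq:replica}, $\mmse(\bar\phi_z-\bar\phi_0\mid Y)\le C$, uniformly in $z$ and $p$.

Finally, given $x$, choose $z$ with $|\ell z-x|\le\ell$. By \eqref{eq:potential}, the variables $\phi_x-\bar\phi_z$ and $\phi_0-\bar\phi_0$ each have variance $\log\ell+O(1)$. Their covariance is $\log(\ell+\|x\|)-\mathfrak a(x)+O(1)$, which is bounded from below. So their difference has variance at most $2\log\ell+C$. Since $\mmse^{1/2}$ is a seminorm, we conclude that
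\[
\Err(x)^{1/2}\le(2\log\ell+C)^{1/2}+C .
\]
As $\log\ell=\frac1{2-\beta^2}\log\frac1p+O(1)$, this is the required bound.
\end{proof}

Together with Section \ref{sec:consequences}, this completes the proof of Theorem \ref{th:recovery}. Corollary \ref{co:pc} follows from Theorems \ref{th:rough} and \ref{th:recovery} and Remark \ref{re:quant}.

\appendix

\section{Convergence of the lattice phases to imaginary chaos}\label{app:chaos}

The following lemma was used in Section \ref{sec:local}. Its proof is the second moment argument of \cite[Section 3.1]{JSW}, carried out on the lattice.

\begin{lemma}\label{le:convergence}
Let $0<\beta<\sqrt2$, let $\phi$ be the zero boundary free field in $Q(0,4\ell-1)$, and let $f_1,\dots,f_n\in C_c^\infty(U)$. As $\ell\to\infty$, the vector $(\Omega_0,\mu^\ell(f_1),\dots,\mu^\ell(f_n))$ converges in law to $(\Omega,\mu(f_1),\dots,\mu(f_n))$.
\end{lemma}

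\begin{proof}
We use two standard facts about $G_\ell$. First, $G_\ell(\lfloor\ell s\rfloor,\lfloor\ell s'\rfloor)$ converges to $\E\Gamma(s)\Gamma(s')$, locally uniformly on $\{s\ne s'\}$. Second,
\begin{equation}\label{eq:green}
0\le G_\ell(y,y')\le\log\frac{\ell}{\max\{1,\|y-y'\|\}}+C .
\end{equation}

For small $\varepsilon>0$, let $\phi^\varepsilon_y$ be the average of the heights $\phi_{y'}$ with weights proportional to $\rho((y'-y)/(\varepsilon\ell))$. Put
\[
\mu^{\ell}_\varepsilon(f)=\ell^{-2}\sum_yf(y/\ell)\,e^{i\beta\phi_y^\varepsilon+\frac{\beta^2}2\E(\phi_y^\varepsilon)^2}.
\]
For fixed $\varepsilon$, the covariances of $\phi^\varepsilon$ with itself, with $\phi$, and with the three averages in $\Omega_0$ are bounded and converge to their continuum counterparts. Moreover,
\[
\E(\phi^\varepsilon_y-\phi^\varepsilon_{y'})^2\le C_\varepsilon\|y-y'\|^2/\ell^2 .
\]
So $\mu^\ell_\varepsilon(f)$ is approximated in $L^2$, uniformly for large $\ell$, by a Riemann sum over a fixed finite grid in $U$. It follows that the statement of the lemma holds with $\mu^\ell_\varepsilon$ and $\mu_\varepsilon$ in place of $\mu^\ell$ and $\mu$.

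To remove the smoothing, we compute that $\E|\mu^\ell(f)-\mu_\varepsilon^\ell(f)|^2$ equals
\[
\ell^{-4}\sum_{y,y'}f(y/\ell)\overline{f(y'/\ell)}\Big(e^{\beta^2\E\phi_y\phi_{y'}}-e^{\beta^2\E\phi_y\phi^\varepsilon_{y'}}-e^{\beta^2\E\phi^\varepsilon_y\phi_{y'}}+e^{\beta^2\E\phi^\varepsilon_y\phi^\varepsilon_{y'}}\Big).
\]
By \eqref{eq:green} and since $\beta^2<2$, the terms with $\|y-y'\|\le r\ell$ contribute at most $C_\varepsilon r^{2-\beta^2}$ once $r\ell\geq1$. Hence, as $\ell\to\infty$, the sum converges to the corresponding integral, which is $\E|\mu(f)-\mu_\varepsilon(f)|^2$. This tends to zero as $\varepsilon\to0$, and the lemma follows.
\end{proof}

\end{document}
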